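# A short construction of negatively Ricci curved metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lohkamp's theorem that every manifold of dimension $n\ge3$ carries a complete metric whose Ricci curvature lies between two negative constants depending only on $n$. The local model is glued from two explicit metrics, in the same way in all dimensions. One convexity inequality both produces the model and spreads it over the manifold.

## I. Introduction

A complete metric of negative sectional curvature forces a manifold to be aspherical, whereas negative scalar curvature imposes no condition in dimensions $\ge3$. For a long time it was unclear which of these two patterns the Ricci curvature $r(g)$ follows (see [Y], problem 24).

Gao and Yau [GY] obtained metrics with $r(g)<0$ on all closed three-manifolds, and Brooks [Br] added uniform bounds. Both arguments rest on Thurston's hyperbolic structures.

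Lohkamp settled the question in all dimensions. The result was announced in [L1] and proved in [L2]. As outlined in [L1], he first constructs a metric on $\mathbb R^n$ that is negatively Ricci curved in a ball and Euclidean outside. This takes a surgery argument for $n=3$ and a different argument for $n\ge4$. The latter is an induction that uses his global extension theorem in dimension $n-1$. He then places small copies of the model throughout the manifold and deforms conformally along a Besicovitch type covering.

His results on scalar curvature have been reproved by convex integration [ART]. For the Ricci theorem we know of no proof other than his.

We keep Lohkamp's division into a local model and a covering argument, but carry out both parts differently. The tool is that negative Ricci curvature survives the addition of suitable powers of conformal factors. We add up flat metrics whose poles are evenly spaced on a line. When the spacing is small, the sum is almost translation invariant away from the line, and a cap of Schwarzschild type closes up the quotient. This gives a negatively Ricci curved metric on a punctured sphere. The same addition then combines copies of this metric on an arbitrary manifold.

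There is no induction and no distinction between dimensions. Apart from the curvature formulas for conformal changes and warped products, we quote only the disc theorem of differential topology.

## II. Results

Manifolds are smooth, Hausdorff, second countable and without boundary. We write $\delta$ for the Euclidean metric and $B_T$ for the closed ball of radius $T$ about $0\in\mathbb R^n$.

**Theorem 1** (Lohkamp). *For each $n\ge3$ there are numbers $a(n)>b(n)>0$ such that every $n$-manifold $M$ has a complete metric $g$ with*
$$-a(n)\,g<r(g)<-b(n)\,g .$$

This is Theorem 1 of [L1]. The other theorems announced there are neither used nor treated here. Our local model is the following.

**Proposition 2.** *For each $n\ge3$ there are a number $p\ge n$, a metric $\gamma$ on $\mathbb R^n$ with $\gamma=\delta$ for $|x|\ge1$, and a smooth function $\phi>0$ on $\mathbb R^n$ such that*

(i) $r\big((1+\phi)^{2/p}\gamma\big)<0$ *on* $\mathbb R^n$;

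(ii) $r(\phi^{2/p}\delta)\le0$ *for* $|x|\ge1$;

(iii) $\phi+|D^2\phi|+|D\phi|^2/\phi\le C(1+|x|)^{-2n}$ *for some constant* $C$.

## III. The proof

After a lemma on conformal factors, the proof has two parts:

1. the construction of the model in Proposition 2;
2. the superposition of copies of the model on $M$.

Throughout, $m=n-2\ge1$, and $\chi:\mathbb R\to[0,1]$ is a fixed smooth function with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

### Adding conformal factors

Let $p\ge n$. For a metric $g$ and a function $v>0$, put
$$\mathcal R_g(v)=p\,v\;r(v^{2/p}g).$$
Insert $u=\frac1p\log v$ into the formula
$$r(e^{2u}g)=r(g)-m(\nabla^2u-du\otimes du)-(\Delta u+m|du|^2)\,g .$$
This gives
$$\mathcal R_g(v)=p\,v\,r(g)-m\nabla^2v-(\Delta v)\,g+v\,Q(d\log v),\tag{1}$$
where
$$Q(\xi)=m\Big(1+\frac1p\Big)\xi\otimes\xi+\Big(1-\frac mp\Big)|\xi|^2g .$$
Since $p>m$, the tensor $Q(\xi)$ is positive definite for every $\xi\neq0$.

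**Lemma 3.** *Let $v=\sum v_k$ with $v_k>0$. If the sum is infinite, assume that it converges locally in $C^2$ and that the forms $d\log v_k$ are locally uniformly bounded. Then*
$$\mathcal R_g(v)\le\sum\mathcal R_g(v_k).$$
*The difference is definite at each point where the $d\log v_k$ are not all equal.*

*Proof.* The first three terms of (1) are linear in $v$. Put $\xi_k=d\log v_k$ and $\xi=d\log v$. Since $v\xi=\sum v_k\xi_k$ and $Q$ is quadratic,
$$\sum\mathcal R_g(v_k)-\mathcal R_g(v)=\sum v_kQ(\xi_k)-vQ(\xi)=\sum v_kQ(\xi_k-\xi).\qquad\square$$

### Part (1). Proof of Proposition 2

**The cap.** For positive functions $f(t)$ and $V(t)$ of $t>0$, consider
$$g_{f,V}=\frac{dt^2}{V}+Vf^2\,d\theta^2+t^2g_{S^m}.$$
This is a doubly warped product with warping functions $f\sqrt V$ and $t$, and differentiation by arc length is $\sqrt V\,\partial_t$. By the warped product formulas its Ricci tensor is diagonal. The eigenvalues in the directions of $t$, $\theta$ and $S^m$ are $-\lambda_1,-\lambda_2,-\lambda_3$, where
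$$
\begin{aligned}
\lambda_1&=V\frac{f''}{f}+\frac32V'\frac{f'}{f}+\frac12\Big(V''+\frac mtV'\Big),\\
\lambda_2&=\lambda_1+mV\frac{f'}{tf},\\
\lambda_3&=V\frac{f'}{tf}+\frac{tV'+(m-1)(V-1)}{t^2}.
\end{aligned}\tag{2}
$$
In particular, $r(g_{f,1})<0$ whenever $f',f''>0$. This applies to the cusp
$$g_*=dt^2+t^4d\theta^2+t^2g_{S^m}.$$

Fix $c>0$ so small that $f=t^2+c\chi(t)$ has $f',f''>0$ for all $t>0$. For $0<t_0<1$ set
$$V(t)=1-\mu\,\chi(t)\int_t^1s^{-m}ds,\qquad \mu=\Big(\int_{t_0}^1s^{-m}ds\Big)^{-1}.$$
Then $V(t_0)=0$, and $\mu\to0$ as $t_0\to0$ because $m\ge1$. There are three ranges of $t$.

- On $[t_0,1]$ we have $V'=\mu t^{-m}>0$, $\;V''+mV'/t=0$ and $tV'+(m-1)(V-1)=\mu$. So all three expressions in (2) are positive, including at $t_0$.
- On $[1,2]$ we have $V\to1$ in $C^2$ as $t_0\to0$. So $V$ and the $\lambda_i$ are positive for small $t_0$.
- For $t\ge2$ we have $g_{f,V}=g_*$.

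Now let $\theta$ have period
$$\beta=\frac{4\pi}{f(t_0)V'(t_0)}\le\frac{4\pi}{c}\int_{t_0}^1\Big(\frac{t_0}{s}\Big)^m ds\le\frac{4\pi}{c}\,t_0|\log t_0|.\tag{3}$$
Near $t_0$ use the coordinates $\rho=\sqrt V$ and $\vartheta=2\pi\theta/\beta$. Then $t$ is a smooth function of $\rho^2$, and
$$g_{f,V}=\Big(\frac2{V'}\Big)^2d\rho^2+\Big(\frac{\beta f}{2\pi}\Big)^2\rho^2d\vartheta^2+t^2g_{S^m}.$$
The two squared factors in parentheses are smooth functions of $\rho^2$, and they agree at $\rho=0$. So the metric closes up smoothly, with $(\rho,\vartheta)$ as polar coordinates.

For each small $t_0$ we thus have a metric $g_{\rm cap}$ with $r(g_{\rm cap})<0$ on $\{t_0\le t\le4\}\cong D^2\times S^m$. It equals $g_*$ for $t\ge2$. By (3), its period $\beta$ tends to $0$ with $t_0$.

**The chain of poles.** Write $y=(\theta,z)\in\mathbb R\times\mathbb R^{n-1}$, and let $y_k=(k\beta,0)$ for $k\in\mathbb Z$. On the complement of these points define
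$$v_k=|y-y_k|^{-2p},\qquad h=\Big(\frac{\beta}{c_p}\sum_{k\in\mathbb Z}v_k\Big)^{2/p}\delta,\qquad c_p=\int_{\mathbb R}(1+s^2)^{-p}ds .$$
Each metric $v_k^{2/p}\delta=|y-y_k|^{-4}\delta$ is the pullback of $\delta$ by an inversion, so it is flat. The forms $d\log v_k$ correspond to the vectors $-2p(y-y_k)/|y-y_k|^2$, which are pairwise distinct. Hence $r(h)<0$ by Lemma 3. The metric $h$ has period $\beta$ in $\theta$.

Consider the shell $\Sigma=\{\frac14\le|z|\le\frac12\}$. For fixed $p$ and $\beta\to0$, the Riemann sums converge in $C^2$, uniformly on $\Sigma$:
$$\frac\beta{c_p}\sum_kv_k\;\longrightarrow\;\frac1{c_p}\int_{\mathbb R}\big((\theta-s)^2+|z|^2\big)^{-p}ds=|z|^{1-2p}.$$
Indeed, for any partial derivative $G$ of $v_0$, the Riemann sum of $G$ differs from its integral by at most $\beta\int|\partial_\theta G|\,d\theta$. In the coordinates $t=1/|z|$ and $z/|z|\in S^m$ we have $|z|^{-4}\delta=g_*$. Therefore
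$$h\longrightarrow|z|^{2/p}g_*\quad\text{in }C^2(\Sigma)\text{ as }\beta\to0.\tag{4}$$

**Gluing.** The shell $\Sigma$ is the region $2\le t\le4$, where $g_{\rm cap}=g_*$. First fix $p$ large, and then $t_0$ small. By (3) and (4), this makes $h$ as close to $g_*$ in $C^2(\Sigma)$ as we wish. Since $g_*$ is independent of $\theta$ and $r(g_*)<0$, we can arrange that
$$\hat g=\chi(t/2)\,g_{\rm cap}+\big(1-\chi(t/2)\big)\,h$$
has negative Ricci curvature on $\Sigma$.

Identify the cap $\{t\le4\}$ and the solid torus $(\mathbb R/\beta\mathbb Z)\times\{|z|\le\frac12\}$ along $\Sigma/\beta\mathbb Z$. The identification respects both the circle and the sphere coordinates, so the resulting manifold is
$$X=(D^2\times S^m)\cup(S^1\times D^{m+1})\cong S^n .$$
The poles $y_k$ become a single point $o\in X$. Extended by $g_{\rm cap}$ on one side and by $h$ on the other, $\hat g$ is a smooth metric on $X\setminus\{o\}$ with $r(\hat g)<0$.

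**The end at $o$.** Fix $0<\ell<\min(\beta,1)/8$. On $0<|y|\le2\ell$ use the coordinate $x=\ell y/|y|^2$, which ranges over $|x|\ge\frac12$. The disc theorem [P] says that any two smooth embeddings of the closed $n$-disc in $S^n$ differ by a diffeomorphism of $S^n$, possibly reversing orientation. Hence $x$ extends to a diffeomorphism $X\setminus\{o\}\to\mathbb R^n$.

We have $|dx|^2=\ell^2v_0^{2/p}|dy|^2$. So, after multiplying $\hat g$ by a constant,
$$\hat g=(1+\phi)^{2/p}|dx|^2\quad\text{for }|x|\ge\tfrac12,\qquad\text{where }\ \phi=\sum_{k\ne0}v_k/v_0 .$$
Extend $\phi$ from $|x|\ge1$ to a smooth positive function on $\mathbb R^n$, and put $\gamma=(1+\phi)^{-2/p}\hat g$. Then $\gamma=\delta$ for $|x|\ge1$, and (i) holds.

For $|x|\ge1$ we have $\phi^{2/p}|dx|^2=\ell^2\big(\sum_{k\neq0}v_k\big)^{2/p}|dy|^2$. So (ii) follows from Lemma 3.

In the same region $\phi=|x|^{-2p}\Psi(x/|x|^2)$, with $\Psi$ smooth and positive on $B_1$. Thus $|D\phi|+|D^2\phi|\le C\phi$ and $\phi\le C|x|^{-2p}$ there. Since $p\ge n$, this gives (iii). $\square$

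### Part (2). Proof of Theorem 1

We start from a metric that is almost Euclidean on large balls. The next lemma is a version of Greene's theorem on bounded geometry ([Gn], see also [MN]). For compact $M$ it is just rescaling.

**Lemma 4.** *Given $L,\varepsilon>0$, there are a metric $g_0$ on $M$ and, for each $a\in M$, an embedding $F_a:B_{10L}\to M$ with*
$$F_a(0)=a,\qquad\|F_a^*g_0-\delta\|_{C^2}<\varepsilon .$$

*Proof.* Take any metric $\bar g$. Cover $M$ by compact sets $N_j\subset U_j$, where the $U_j$ form a locally finite family of open sets, each relatively compact in a coordinate chart.

For any numbers $\eta_j>0$ there is a smooth function $\sigma>0$ with $\|\sigma\|_{C^2(U_j)}\le\eta_j$ for all $j$. To see this, take a locally finite partition of unity $(\zeta_i)_{i\ge1}$ with compact supports. Each support meets only finitely many $U_j$. So we can choose $c_i>0$ with $\|c_i\zeta_i\|_{C^2(U_j)}\le2^{-i}\eta_j$ for all $j$, and put $\sigma=\sum c_i\zeta_i$.

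Let $g_0=\sigma^{-2}\bar g$. Given $a$, pick $j$ with $a\in N_j$ and work in the coordinates of $U_j$. Choose a matrix $I_a$ with $I_a^T\bar g(a)I_a=\delta$, and put $F_a(x)=a+\sigma(a)I_ax$. If $\eta_j$ is small, then $F_a(B_{10L})\subset U_j$, and
$$F_a^*g_0=\Big(\frac{\sigma\circ F_a}{\sigma(a)}\Big)^{-2}I_a^T(\bar g\circ F_a)I_a .$$
The function $\sigma\circ F_a/\sigma(a)$ and the matrix $I_a^T(\bar g\circ F_a)I_a$ equal $1$ and $\delta$ at the origin. Each differentiation produces a factor $\sigma(a)$, so their first and second derivatives are $O(\eta_j)$, uniformly for $a\in N_j$. It remains to choose each $\eta_j$ small enough. $\square$

Fix $p,\gamma,\phi$ as in Proposition 2. We shall choose $R\ge10$, $L\ge2R$ and a small $\varepsilon>0$, in this order. From now on $C$ denotes constants that depend only on $n$, the model and $\chi$. The symbol $o(1)$ denotes quantities that tend to $0$ with $\varepsilon$ for fixed $R$ and $L$, uniformly in $M$ and in the point considered.

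**The metric.** We may assume that $M$ is connected. Take $g_0$ and $F_a$ from Lemma 4. Distances, balls and norms on $M$ refer to $g_0$. For small $\varepsilon$,
$$\tfrac12|x|\le d(a,F_a(x))\le2|x|,\qquad B(a,T/2)\subset F_a(B_T)\quad(T\le10L).\tag{5}$$
In particular, all balls of radius $1$ are relatively compact, so $g_0$ is complete.

Let $A\subset M$ be a maximal set of points with mutual distances $\ge R$. Every point of $M$ is then at distance $<R$ from $A$. The *cores* $K_a=F_a(B_1)$, $a\in A$, are disjoint. Put $\psi(x)=\chi(|x|/L)^2\phi(x)$, and let $\psi_a=\psi\circ F_a^{-1}$, extended by zero. Define
$$g_1=g_0+\sum_{a\in A}(F_a)_*(\gamma-\delta),\qquad v=1+\sum_{a\in A}\psi_a,\qquad g=v^{2/p}g_1 .$$
Both sums are locally finite.

Outside the cores $g_1=g_0$, and on $K_a$ the tensor $F_a^*g_1$ is $\varepsilon$-close to $\gamma$ in $C^2$. So for small $\varepsilon$ we have $C^{-1}g_0\le g_1\le Cg_0$. Moreover, $r(g_1)$ and the difference of the connections of $g_1$ and $g_0$ are bounded by $C$.

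**Two estimates.** Fix $q\in M$. Let $A_q=\{b\in A:\psi_b(q)>0\}$, and for $b\in A_q$ put $x_b=F_b^{-1}(q)\in B_{2L}$. The other $\psi_b$ have vanishing $2$-jet at $q$, because the cutoff is squared. They can therefore be ignored.

For the same reason, $\psi$ satisfies (iii) on $\{\psi>0\}$ with a constant independent of $L$. Using $|D\psi|\le\psi+|D\psi|^2/\psi$ and (1), we get at $q$
$$\psi_b+|d\psi_b|+|\nabla^2\psi_b|+|\mathcal R_{g_1}(\psi_b)|\le C(1+|x_b|)^{-2n}\qquad(b\in A_q).\tag{6}$$

For $1\le T\le2L$, at most $CT^n$ points $b\in A_q$ have $|x_b|\le T$. Indeed, the balls $B(b,1)$ around them are disjoint and have volume $\ge C^{-1}$. By (5) they lie in $F_q(B_{4T+2})$, which has volume $\le CT^n$. Summing over dyadic ranges gives
$$\sum_{b\in A_q,\ |x_b|\ge T}|x_b|^{-2n}\le CT^{-n}\qquad(T\ge1).\tag{7}$$

**The upper bound.** If $q$ lies in a core, let $K_a$ be that core. Otherwise take any $a\in A$ with $d(a,q)<R$. In both cases $a\in A_q$ and $|x_a|<2R\le L$. By Lemma 3, at $q$,
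$$\mathcal R_{g_1}(v)\le\mathcal R_{g_1}(1+\psi_a)+\sum_{b\in A_q\setminus\{a\}}\mathcal R_{g_1}(\psi_b).\tag{8}$$

By (i), for each $T$ there is $\kappa(T)>0$ with $\mathcal R_\gamma(1+\phi)\le-\kappa(T)\,\delta$ on $B_T$. Near $x_a$ we have $\psi=\phi$, and $F_a^*g_1$ is $\varepsilon$-close to $\gamma$ in $C^2$. So in the chart $F_a$ the first term on the right of (8) is $\mathcal R_\gamma(1+\phi)+o(1)$.

*Case 1: $q\in K_a$.* Then $|x_a|\le1$. By (5), $|x_b|\ge(R-2)/2\ge R/4$ for all $b\ne a$. Hence (6), (7) and (8) give
$$\mathcal R_{g_1}(v)\le\big(-\kappa(1)+CR^{-n}+o(1)\big)g_0 .$$

*Case 2: $q$ lies in no core.* Then $g_1=g_0$ near $q$, and $|x_b|>1$ for all $b\in A_q$. If $|x_b|<L$, then in the chart $F_b$ we have $\mathcal R_{g_1}(\psi_b)=\mathcal R_\delta(\phi)+o(1)$, which is at most $o(1)\,g_0$ by (ii). There are at most $CL^n$ such terms. The terms with $|x_b|\ge L$ are controlled by (6) and (7). Hence
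$$\mathcal R_{g_1}(v)\le\big(-\kappa(2R)+CL^{-n}+o(1)\big)g_0 .$$

Choose $R$ with $CR^{-n}<\kappa(1)/4$, then $L$ with $CL^{-n}<\kappa(2R)/4$, and finally $\varepsilon$ small. None of these choices depends on $M$. With $\kappa_0=\frac12\min\{\kappa(1),\kappa(2R)\}$ we obtain
$$\mathcal R_{g_1}(v)\le-\kappa_0\,g_0\quad\text{on }M .$$

**Conclusion.** By (6) and (7), $1\le v\le C$ and $|dv|+|\nabla^2v|\le C$. Thus $C^{-1}g_0\le g\le Cg_0$, so $g$ is complete. By (1) we also have $|\mathcal R_{g_1}(v)|\le C$. Since $r(g)=\mathcal R_{g_1}(v)/(pv)$, it follows that
$$-C\,g\le r(g)\le-C^{-1}\kappa_0\,g .$$
The constants depend only on $n$. Taking $a(n)=2C$ and $b(n)=\kappa_0/(2C)$ proves Theorem 1. $\square$

*Remark.* The hypothesis $n\ge3$ enters through the divergence of $\int_0^1s^{-m}ds$. This is what allows the cap to have an arbitrarily short period.

## Acknowledgment

The plan of inserting a Euclidean model along a net and correcting by overlapping conformal factors is Lohkamp's. So is the remark that a negatively Ricci curved sphere yields such a model [L1]. Refilling a tube while keeping $r(g)<0$ goes back to [GY] and [Br].

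For constant $f$ and $n\ge4$, the inner part of our cap is the Riemannian Schwarzschild metric, and (3) is the usual choice of period. Anderson [An] used black hole metrics as fillings in his construction of Einstein metrics.

Lemma 3 is a variant of a convexity property familiar from the study of the Schouten tensor (cf. [V]). A periodic array of poles that is nearly invariant away from its axis is the classical method of images, as in the Ooguri–Vafa metric [OV].
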